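\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\C}{\mathcal C}
\newcommand{\var}{\operatorname{var}}

\begin{document}
\title{Internal DLA on the Comb, seen from its tip.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Asselah and Rahmani \cite{AR}
on the fluctuations of internal diffusion limited aggregation (DLA) on
the two dimensional comb. We stop the growth when a given site of the
$x$-axis becomes occupied, and we read the cluster from this site back
to the origin. Local times and masses then form a Markov chain, which
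we trap between two explicit curves. The proof is self-contained, and
uses neither Green's function nor the divisible sandpile.
\end{abstract}

\section{Introduction}\label{sec-intro}
The comb $\C$ is the graph obtained from $\Z^2$ by erasing every
horizontal edge off the $x$-axis. Two half-lines hang from each site
$(x,0)$, one above and one below. We call them the teeth at $x$.

Internal DLA grows a cluster on $\C$ from the empty set. Explorers
leave the origin one after the other. Each performs a simple random
walk until it stands on a site outside the current cluster. It settles
there, and this site joins the cluster.

The model goes back to Diaconis and Fulton \cite{DF}. On $\Z^d$,
Lawler, Bramson and Griffeath \cite{LBG} proved that the limit shape is
a ball. Fluctuations around the ball were shown to be at most
logarithmic by Asselah and Gaudilli\`ere \cite{AG1,AG2}, and by
Jerison, Levine and Sheffield \cite{JLS}. On the comb, the relevant
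shapes are
\begin{equation}\label{def-D}
\D(\rho)=\big\{(x,y)\in\Z^2:\ |x|+\sqrt{3|y|}<\rho\big\},
\end{equation}
that is $|x|<\rho$ and $|y|<\frac13(\rho-|x|)^2$. Huss and Sava
\cite{HS} found them by solving the divisible sandpile of Levine and
Peres \cite{LP}, and proved an inner bound for internal DLA. The same
shapes have recently been obtained for the abelian sandpile \cite{KSU}.

Write $d(n)=|\D(n)|$, and let $A(n)$ be the cluster built by $d(n)$
explorers. Asselah and Rahmani proved the following.

\begin{theorem}[Theorem 1.2 of \cite{AR}]\label{theo-AR}
For some constant $a>0$, almost surely, all large enough $n$ satisfy
\[
\D\big(n-a\sqrt{\log n}\big)\subset A(n)\subset
\D\big(n+a\sqrt{\log n}\big).
\]
\end{theorem}

Their proof, the only one we know of, follows the route of \cite{LBG}.
It needs sharp estimates on Green's function and hitting probabilities
in $\D(\rho)$, a mean value property drawn from the divisible sandpile,
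and a coupling with flashing explorers. We prove the theorem without
these tools, in the following form.

\begin{theorem}\label{theo-main}
There are constants $C$ and $L_0$ such that, for all integers $n\ge2$
and $L\ge L_0$,
\[
P\big(\D(n-CL)\subset A(n)\subset\D(n+CL)\big)\ge 1-Cn^6e^{-L^2}.
\]
\end{theorem}

\begin{remark}
With $L=\lceil 3\sqrt{\log n}\,\rceil$ the error term is summable.
Theorem~\ref{theo-AR} follows by Borel-Cantelli, with $a=4C$.
\end{remark}

Instead of fixing the number of explorers, we fix the position of the
tip. For an integer $R\ge0$, let $B(R)$ be the cluster at the moment
when $(R,0)$ becomes occupied. For a cluster $B$, let $\ell^+_x(B)$ and
$\ell^-_x(B)$ count its sites in the upper and in the lower tooth at
$x$. Our main estimate says that the tip determines all the teeth on
its side.

\begin{proposition}\label{prop-tip}
There is an integer $C_1$ such that, for all integers $R\ge0$ and
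$L\ge L_0$, with probability at least $1-8(R+1)e^{-L^2}$,
\begin{equation}\label{ineq-tip}
\Big|\sqrt{3\ell^\pm_x(B(R))}-(R-x)\Big|\le C_1L
\qquad\text{for all }0\le x\le R.
\end{equation}
\end{proposition}

Theorem~\ref{theo-main} follows at once, because the two sides of the
cluster share the teeth at $0$.

Let us explain where the shape comes from. We run the explorers in
continuous time. Let $t_k$ be the time they spend on $(R-k,0)$ while
building $B(R)$, and let $F_k$ be the number of sites of $B(R)$ with
abscissa larger than $R-k$. A tooth whose foot has been visited for a
time $t$ has length about $\sqrt{2t}$. Also, the net number of jumps
across an edge is the mass that settles beyond it. Thus,
\[
F_{k+1}-F_k\approx 2\sqrt{2t_k},\qquad\text{and}\qquad
t_{k+1}-t_k\approx F_{k+1}.
\]
The equation $t''=2\sqrt{2t}$ is solved by $t=k^4/18$, which gives
teeth of length $k^2/3$, as in \eqref{def-D}. What makes this rigorous
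is that $(t_k,F_k)$ is \emph{exactly} a Markov chain in $k$, started
from $(0,0)$, with transitions that do not depend on $R$. A boundary
value problem on the comb has become an initial value problem on the
integers. One Laplace transform then shows that $\sqrt{2t_k}$ stays
between translates of the curves $k^2/3\pm4L\sqrt k$.

Several ingredients are borrowed. Reading local times backwards from a
first hitting point is the Ray-Knight method, used for walks on $\Z$ by
Knight \cite{K}, by Kesten, Kozlov and Spitzer \cite{KKS}, and by
T\'oth \cite{T}. Our clocks are a form of Rubin's construction
\cite{D}, and on a pair of teeth they produce the urn of \cite{DF}. The
chain is a random counterpart of the recursion for the mass of a column
solved in \cite{HS}. Finally, Section~\ref{sec-ld} replaces the bounds
on thin tentacles of \cite{AG2,AR,JLS}, and takes from \cite{AG2,AR}
the idea of counting poorly filled blocks.

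The plan is as follows. In Section~\ref{sec-prelim} we build the chain,
and compare it with a linear one. Section~\ref{sec-ld} shows that it
gains mass quickly near the tip. The lower and upper bounds on $t_k$
are in Sections~\ref{sec-inner} and~\ref{sec-outer}, and we conclude in
Section~\ref{sec-end}. The Appendix proves two elementary lemmas.

\section{Preliminaries.}\label{sec-prelim}
\subsection{Notation}
Throughout, $L$ is an integer with $L\ge L_0$, where $L_0\ge324$ is an
absolute constant, large enough for the proof of
Proposition~\ref{prop-start}. The second difference of a function or a
sequence is $\Delta g(r)=g(r+1)-2g(r)+g(r-1)$.

All our Laplace transforms are bounded in terms of
\[
\psi_a(\theta)=\frac{\theta}{1-a\theta},\qquad a\ge0,\quad
-\infty<\theta<1/a.
\]
For $\theta<1/(a+b)$, of either sign, we have $\psi_b(\theta)<1/a$ and
\begin{equation}\label{psi-1}
\psi_a(\psi_b(\theta))=\psi_{a+b}(\theta)\ge\psi_b(\theta).
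\end{equation}
For $\theta<1$, the inequality $1+v\le e^v$ gives
\begin{equation}\label{psi-2}
e^\theta-1\le\psi_1(\theta),\qquad\text{and}\qquad
-\log(1-\theta)\le\psi_1(\theta).
\end{equation}
Let $\mu\ge0$ and $a>0$. We say that a variable $Z\ge0$ has \emph{type}
$(\mu,a)$ if $E[e^{\theta Z}]\le e^{\mu\psi_a(\theta)}$ for all
$\theta<1/a$. By \eqref{psi-2}, a Poisson variable of mean $\mu$ has
type $(\mu,1)$. Chernoff's bound takes the following form.

\begin{lemma}\label{lem-chernoff}
If $Z$ has type $(\mu,a)$, then for $u>0$,
\[
P\big(|\sqrt Z-\sqrt\mu|>u\sqrt a\big)\le2e^{-u^2}.
\]
\end{lemma}

A \emph{tooth process} is a pure birth process $Y$, with $Y(0)=0$,
which jumps from $\ell$ to $\ell+1$ at rate $1/(1+\ell)$. We set
$\bar Y(t)=E[Y(t)]$.

\begin{lemma}\label{lem-tooth}
$Y(t)$ has type $(\bar Y(t),1)$, and
$\sqrt{2t}-1\le\bar Y(t)\le\sqrt{2t}$.
\end{lemma}

Both lemmas are proved in the Appendix.

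\subsection{On clocks and a Markov chain.}
Consider an explorer on an occupied site $(x,0)$, whose teeth contain
$\ell^+$ and $\ell^-$ occupied sites. If it steps into a tooth, then by
the gambler's ruin estimate it settles in that tooth before returning
with probability $1/(1+\ell^\pm)$. Erase the excursions which return.
The explorer then jumps left, jumps right, settles in the upper tooth,
or settles in the lower tooth, with probabilities proportional to
\begin{equation}\label{rates}
1,\qquad 1,\qquad \frac1{1+\ell^+},\qquad \frac1{1+\ell^-}.
\end{equation}

We realize these choices as follows. Attach to each $x\in\Z$ two
Poisson processes of rate one, and two tooth processes
$\hat Y^\pm_x$, all independent. Let $\hat N_x(t)$ count the points of
the first Poisson process in $[0,t]$, and let $\hat\Gamma_x(j)$ be the
$j$-th point of the second one. Give $x$ a clock, initially at $0$,
which runs only while an unsettled explorer stands on $(x,0)$. When the
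clock reaches a jump time of one of the four processes, the explorer
makes the corresponding move: left for $\hat N_x$, right for
$\hat\Gamma_x$, and settling in a tooth for $\hat Y^\pm_x$. An explorer
that arrives on an empty site of the axis settles immediately.

When the clock at $x$ reads $t$, the teeth at $x$ contain
$\hat Y^\pm_x(t)$ occupied sites. By the Markov property the four moves
have the rates \eqref{rates}, so that this construction produces
internal DLA. Note that $(R,0)$ is almost surely occupied at some time.
Indeed, each explorer has probability at least $4^{-R}$ of walking
straight to the right until it settles or reaches $(R,0)$.

Now let $(Y^+_k,Y^-_k,N_k,\Gamma_k)$, for $k\ge0$, be independent
copies of $(\hat Y^+_0,\hat Y^-_0,\hat N_0,\hat\Gamma_0)$. Given a real
$t_0\ge0$ and an integer $F_0\ge0$, define
\begin{equation}\label{chain}
F_{k+1}=F_k+1+Y^+_k(t_k)+Y^-_k(t_k),\qquad
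t_{k+1}=\Gamma_k\big(N_k(t_k)+F_{k+1}\big).
\end{equation}
Then $(t_k,F_k)$ is a homogeneous Markov chain, which we call \emph{the
chain}. Note that $F_{k+1}\ge F_k+1$, and that $t_k$ is independent of
$Y^\pm_k$.

\begin{lemma}\label{lem-RK}
Start the chain from $(0,0)$. For each $R\ge0$, the families
$\big(\ell^\pm_{R-k}(B(R))\big)_{0\le k\le R}$ and
$\big(Y^\pm_k(t_k)\big)_{0\le k\le R}$ have the same law.
\end{lemma}

\begin{proof}
Stop the growth when $(R,0)$ becomes occupied. For $0\le k\le R$, let
$t_k$ be the reading of the clock at $R-k$, and let $F_k$ be the number
of occupied sites with abscissa larger than $R-k$. Then $t_0=F_0=0$. We
check that \eqref{chain} holds for $k<R$, with the independent
quadruples
\[
(Y^+_k,Y^-_k,N_k,\Gamma_k)=
(\hat Y^+_x,\hat Y^-_x,\hat N_x,\hat\Gamma_{x-1}),\qquad x=R-k.
\]
The teeth at $x$ contain $Y^\pm_k(t_k)$ occupied sites, and $(x,0)$ is
occupied. This is the first equation.

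All explorers start to the left of $x\ge1$, and $F_{k+1}$ of them
settle at an abscissa at least $x$. There have been $N_k(t_k)$ jumps
from $x$ to $x-1$, hence $N_k(t_k)+F_{k+1}$ jumps from $x-1$ to $x$.
The last explorer has travelled from $0$ to $R$. So it has visited
$x-1$, and has left it for the last time by a jump to the right. The
clock at $x-1$ has not run since that jump, which gives the second
equation.
\end{proof}

\subsection{On freezing the teeth.}
The chain is nonlinear only through $Y^\pm_k(t_k)$. We remove this
dependence by evaluating the tooth processes at deterministic times.
Given an integer $f\ge0$ and reals $y_k\ge0$, the \emph{frozen chain}
starts from $(\tilde t_0,\tilde F_0)=(0,f)$, uses the same processes as
the chain, and obeys
\[
\tilde F_{k+1}=\tilde F_k+1+Y^+_k(y_k^2/2)+Y^-_k(y_k^2/2),\qquad
\tilde t_{k+1}=\Gamma_k\big(N_k(\tilde t_k)+\tilde F_{k+1}\big).
\]
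We set $\nu_k=2E[\tilde t_k]$ for $k\ge0$, and $\nu_{-1}=-2f$.

\begin{lemma}\label{lem-frozen}
(i) Assume that $F_0\ge f$, and that $\sqrt{2\tilde t_k}\ge y_k$ for
all $k\le R$. Then $t_k\ge\tilde t_k$ for all $k\le R$.\\
(ii) Assume that $(t_0,F_0)=(0,f)$, and that
$\sqrt{2\tilde t_k}\le y_k$ for all $k\le R$. Then $t_k\le\tilde t_k$
for all $k\le R$.\\
(iii) For $k\ge0$, we have $\nu_k\ge2kf$ and
$|\Delta\nu_k-4y_k|\le2$.\\
(iv) For $k\ge1$ and $u>0$,
\[
P\Big(\big|\sqrt{2\tilde t_k}-\sqrt{\nu_k}\big|>2u\sqrt k\Big)
\le2e^{-u^2}.
\]
\end{lemma}

\begin{proof}
The functions $Y^\pm_k$, $N_k$ and $\Gamma_k$ are nondecreasing. In
case (i), if $t_k\ge\tilde t_k$ and $F_k\ge\tilde F_k$, then
$t_k\ge y_k^2/2$. It follows that $F_{k+1}\ge\tilde F_{k+1}$, and then
that $t_{k+1}\ge\tilde t_{k+1}$. This proves (i) by induction.
Reversing the inequalities proves (ii).

Since $E[\Gamma_k(N_k(t)+F)]=t+F$, we have
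$\nu_k-\nu_{k-1}=2E[\tilde F_k]\ge2f$ for $k\ge0$. Hence
$\Delta\nu_k=2+4\bar Y(y_k^2/2)$, and (iii) follows from
Lemma~\ref{lem-tooth}.

We turn to (iv). For $\theta<1$, and fixed $t$ and $F$, \eqref{psi-2}
gives
\[
E\big[e^{\theta\Gamma_k(N_k(t)+F)}\big]
=(1-\theta)^{-F}e^{t\psi_1(\theta)}\le e^{(t+F)\psi_1(\theta)}.
\]
Fix $\theta<1/(2k)$, and set $\eta=\psi_k(\theta)<1/k$. Condition on
all the tooth processes, which determine the $\tilde F_i$. Applying the
last bound $k$ times, and using \eqref{psi-1}, we get
\[
E\big[e^{\theta\tilde t_k}\,\big|\,Y^\pm\big]
\le\exp\Big(\sum_{i=1}^k\psi_{k+1-i}(\theta)\tilde F_i\Big)
\le e^{\eta S},\qquad\text{where } S=\sum_{i=1}^k\tilde F_i.
\]
Now $S$ is a nonnegative constant plus independent terms $jY(t)$, with
$1\le j\le k$. Each of them satisfies, by Lemma~\ref{lem-tooth},
\[
\log E\big[e^{\eta jY(t)}\big]\le\bar Y(t)\psi_1(j\eta)
=j\bar Y(t)\psi_j(\eta)\le j\bar Y(t)\psi_k(\eta).
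\]
As $\eta\le\psi_k(\eta)=\psi_{2k}(\theta)$, we obtain
$E[e^{\eta S}]\le\exp(E[S]\psi_{2k}(\theta))$. Since $E[S]=\nu_k/2$,
the variable $\tilde t_k$ has type $(\nu_k/2,2k)$, and
Lemma~\ref{lem-chernoff} yields (iv).
\end{proof}

\subsection{On two barriers.}
We shall freeze the teeth along the curves $y^\pm$ below. The curves
$z^\pm$ leave room for the error $2L\sqrt k$ of
Lemma~\ref{lem-frozen}(iv). For $r\ge0$, set
\[
y^\pm(r)=\frac{r^2}3\pm4L\sqrt r,\qquad\text{and}\qquad
z^\pm(r)=\Big(\frac{r^2}3\pm6L\sqrt r\Big)^2.
\]

\begin{lemma}\label{lem-barrier}
For $r\ge1$, we have $\Delta z^+(r)\le4y^+(r)-2$ and
$\Delta z^-(r)\ge4y^-(r)+2$.
\end{lemma}

\begin{proof}
Expanding, $z^\pm(r)=\frac19r^4\pm4Lr^{5/2}+36L^2r$. We have
$\Delta(r^4)=12r^2+2$, and by concavity of the square root,
\[
\Delta(r^{5/2})=\frac{15}4\int_{-1}^1(1-|v|)\sqrt{r+v}\,dv
\le\frac{15}4\sqrt r.
\]
Thus $\Delta z^+(r)\le\frac43r^2+\frac29+15L\sqrt r$, and
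$\Delta z^-(r)\ge\frac43r^2-15L\sqrt r$. On the other hand,
$4y^\pm(r)=\frac43r^2\pm16L\sqrt r$, and $L\sqrt r\ge3$.
\end{proof}

\section{Large Deviations.}\label{sec-ld}
The lower barrier needs an initial mass of order $L^2$. We show here
that the chain collects this mass within $O(L)$ steps. We first look at
one block of $2s$ steps.

\begin{lemma}\label{lem-block}
Let $s$ and $m$ be positive integers with $16s^3\le m$. If $F_0\ge m$,
then
\[
P\big(F_{2s}<F_0+s^3\big)\le4me^{-m/16}.
\]
\end{lemma}

\begin{proof}
Use Lemma~\ref{lem-frozen} with $f=m$, $y_k=0$ and $u=\sqrt{m/8}$. By
(i), $t_k\ge\tilde t_k$ for all $k$. By (iii) and (iv),
$P(\tilde t_k<km/4)\le2e^{-m/8}$. So, except with probability
$2se^{-m/8}$, we have $t_k\ge sm/4$ for $s\le k<2s$, and then
\[
F_{2s}-F_0\ge Z(sm/4),\qquad\text{where}\quad
Z(t)=\sum_{k=s}^{2s-1}\big(1+Y^+_k(t)\big).
\]
The process $Z$ jumps by one at rate $\sum_k1/(1+Y^+_k)$, which is at
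least $s^2/Z$ by the Cauchy-Schwarz inequality. As long as $Z<s^3$,
this rate exceeds $1/s$. Hence $P(Z(sm/4)<s^3)$ is at most the
probability that a Poisson variable of mean $m/4$ is smaller than
$m/16$. By Lemma~\ref{lem-chernoff}, this is at most $2e^{-m/16}$.
\end{proof}

\begin{proposition}\label{prop-start}
Set $C_0=33\times128$. The chain started from $(0,0)$ satisfies
\[
P\big(F_{C_0L}<25L^2\big)\le e^{-L^2}.
\]
\end{proposition}

\begin{proof}
Let $\Lambda=8^h$ be the power of $8$ in $[16L,128L)$. After $\Lambda$
steps, $F\ge\Lambda$. We cut the following steps into stages
$i=0,\dots,h-2$. In stage $i$, we set
\[
m=8^i\Lambda,\qquad s=4^i,\qquad K=8^{-i}\Lambda\ge64,
\]
so that $Ks^3=m$ and $Km=\Lambda^2$. The stage consists of $8K$
consecutive blocks of $2s$ steps. A block is \emph{light} if $F$ grows
by less than $s^3$ along it.

Suppose that the stage starts with $F\ge m$. Then so does each of its
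blocks. By Lemma~\ref{lem-block} and the Markov property, $K$ given
blocks are all light with probability at most $(4me^{-m/16})^K$. There
are at most $2^{8K}$ ways to choose them. Thus, the probability of
finding $K$ light blocks or more is at most
\[
\big(2^{10}me^{-m/16}\big)^K\le e^{-Km/20}=e^{-\Lambda^2/20},
\]
since $m\ge L_0$ is large. If there are fewer, the stage ends with
$F\ge m+7Ks^3=8m$, as required for the next one.

Stage $i$ lasts $16Ks=16\Lambda2^{-i}$ steps, so that we use at most
$33\Lambda\le C_0L$ steps in all. Except with probability
$he^{-\Lambda^2/20}\le e^{-\Lambda^2/256}\le e^{-L^2}$, we end with
$F\ge8^{h-1}\Lambda=\Lambda^2/8\ge25L^2$.
\end{proof}

\section{Inner Fluctuations.}\label{sec-inner}
In this section and the next, inner and outer refer to the shape
$\D(R)$ which has the same tip as $B(R)$.

\begin{proposition}\label{prop-inner}
Start the chain from $(0,0)$. With probability at least
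$1-(2R+1)e^{-L^2}$,
\[
\sqrt{2t_k}\ge\tfrac13(k-C_0L)^2\qquad\text{for all }C_0L\le k\le R.
\]
\end{proposition}

\begin{proof}
By Proposition~\ref{prop-start} and the Markov property at step $C_0L$,
it is enough to consider a chain with $F_0\ge25L^2$, and to show that
$\sqrt{2t_k}\ge k^2/3$ for all $k\le R$, except with probability
$2Re^{-L^2}$.

Freeze the teeth with $f=25L^2$ and $y_k=y^+(k)$. By
Lemmas~\ref{lem-frozen}(iii) and~\ref{lem-barrier}, the sequence
$\nu_k-z^+(k)$, for $k\ge0$, is convex. It vanishes at $0$, and it is
nonnegative at $1$, because $z^+(1)\le49L^2\le2f\le\nu_1$. Hence
$\nu_k\ge z^+(k)$ for all $k\ge0$. By Lemma~\ref{lem-frozen}(iv),
except with probability $2Re^{-L^2}$,
\[
\sqrt{2\tilde t_k}\ge\sqrt{z^+(k)}-2L\sqrt k=y_k
\qquad\text{for all }0\le k\le R.
\]
On this event, Lemma~\ref{lem-frozen}(i) gives
$\sqrt{2t_k}\ge y_k\ge k^2/3$.
\end{proof}

\section{Outer Fluctuations.}\label{sec-outer}
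\begin{proposition}\label{prop-outer}
Start the chain from $(0,0)$. With probability at least
$1-2Re^{-L^2}$,
\[
\sqrt{2t_k}\le\tfrac13(k+L+1)^2\qquad\text{for all }0\le k\le R.
\]
\end{proposition}

\begin{proof}
Since $L\ge324$, the function
$r^2/3-6L\sqrt r=\frac13\sqrt r\,(r^{3/2}-18L)$ is nonnegative and
increasing for $r\ge L$. Set $r_k=k+L+1$, and freeze the teeth with
$f=0$ and $y_k=y^-(r_k)\ge0$. By Lemmas~\ref{lem-frozen}(iii)
and~\ref{lem-barrier}, the sequence $e_k=z^-(r_k)-\nu_k$, for
$k\ge-1$, is convex. As $\nu_{-1}=\nu_0=0$, we have
$0\le e_{-1}\le e_0$. Hence $\nu_k\le z^-(r_k)$ for all $k\ge0$. By
Lemma~\ref{lem-frozen}(iv), except with probability $2Re^{-L^2}$,
\[
\sqrt{2\tilde t_k}\le\sqrt{z^-(r_k)}+2L\sqrt{r_k}=y_k
\qquad\text{for all }0\le k\le R.
\]
On this event, Lemma~\ref{lem-frozen}(ii) gives
$\sqrt{2t_k}\le y_k\le r_k^2/3$.
\end{proof}

\section{Back to the cluster.}\label{sec-end}
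\subsection{Proof of Proposition~\ref{prop-tip}.}
By Propositions~\ref{prop-inner} and~\ref{prop-outer}, except with
probability $(4R+1)e^{-L^2}$,
\[
\big|\sqrt3\,(2t_k)^{1/4}-k\big|\le C_0L
\qquad\text{for all }0\le k\le R.
\]
Lemma~\ref{lem-tooth} gives $|\sqrt{\bar Y(t)}-(2t)^{1/4}|\le1$. Since
$t_k$ is independent of $Y^\pm_k$, Lemmas~\ref{lem-chernoff}
and~\ref{lem-tooth} show that, except with probability
$4(R+1)e^{-L^2}$,
\[
\Big|\sqrt{Y^\pm_k(t_k)}-(2t_k)^{1/4}\Big|\le L+1
\qquad\text{for all }0\le k\le R.
\]
By Lemma~\ref{lem-RK}, we obtain \eqref{ineq-tip} with $C_1=C_0+4$.
\qed

\subsection{Proof of Theorem~\ref{theo-main}.}
Set $b=C_1L$. We work on the event that \eqref{ineq-tip}, and its
mirror image on the negative axis, hold for every $R\le d(n)$. Since
$d(n)\le(2n-1)(1+2n^2/3)\le2n^3$, this event fails with probability at
most $Cn^6e^{-L^2}$.

Write $\ell^\pm_x=\ell^\pm_x(A(n))$. The cluster $A(n)$ is connected,
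and meets the axis along an interval $[-R',R]$, with $0\le R,R'<d(n)$.
As $B(R)\subset A(n)\subset B(R+1)$, we have
\[
R-b\le|x|+\sqrt{3\ell^\pm_x}\le R+1+b\qquad\text{for }0\le x\le R.
\]
The same holds for $-R'\le x\le0$, with $R'$ in place of $R$. Taking
$x=0$ in both statements gives $|R-R'|\le2b+1$. Thus, with
$\delta=3b+3$, the quantity $|x|+\sqrt{3\ell^\pm_x}$ differs from $R$
by less than $\delta$ for every $x\in[-R',R]$. Also,
$R-\delta\le\min(R,R')$. In view of \eqref{def-D}, these two facts give
\[
\D(R-\delta)\subset A(n)\subset\D(R+\delta).
\]
Finally, $|A(n)|=|\D(n)|$, and the inclusions
$\D(n-1)\subset\D(n)\subset\D(n+1)$ are strict. This forces
$R-\delta\le n\le R+\delta$. Therefore
$\D(n-2\delta)\subset A(n)\subset\D(n+2\delta)$, with
$2\delta\le12C_1L$. \qed

\vskip 1cm
\centerline{\large\bf APPENDIX}
\appendix
\section{Proof of Lemma~\ref{lem-chernoff}}
If $\mu=0$, then $Z=0$. Otherwise, for $v>0$, choose
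$\theta=(1-\sqrt\mu/v)/a$. Then $\theta<1/a$ has the sign of
$v-\sqrt\mu$, and
\[
E\big[e^{\theta(Z-v^2)}\big]\le
\exp\big(\mu\psi_a(\theta)-\theta v^2\big)
=\exp\big(-(v-\sqrt\mu)^2/a\big).
\]
This bounds $P(\sqrt Z>v)$ when $v>\sqrt\mu$, and $P(\sqrt Z<v)$ when
$v<\sqrt\mu$. Take $v=\sqrt\mu\pm u\sqrt a$, and note that
$\{\sqrt Z<v\}$ is empty if $v\le0$. \qed

\section{Proof of Lemma~\ref{lem-tooth}}
Correlation inequalities are a known way to bound the variance of a
birth process, see \cite{DKM}. Here we apply Chebyshev's inequality,
which says that a nondecreasing and a nonincreasing function of one
random variable have nonpositive covariance.

The rates of $Y$ are at most one. So all its exponential moments are
finite, and we can use the forward equation. It gives
\[
\bar Y'(t)=E\Big[\frac1{1+Y(t)}\Big],\qquad\text{and}\qquad
E\big[Y(t)(Y(t)+1)\big]=2t.
\]
For every real $\theta$, the function
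$\ell\mapsto(e^\theta-1)e^{\theta\ell}$ is nondecreasing. Hence
\[
\frac d{dt}E\big[e^{\theta Y(t)}\big]
=E\Big[\frac{(e^\theta-1)e^{\theta Y(t)}}{1+Y(t)}\Big]
\le(e^\theta-1)\,E\big[e^{\theta Y(t)}\big]\,\bar Y'(t).
\]
Integrating, we find
$\log E[e^{\theta Y(t)}]\le(e^\theta-1)\bar Y(t)$. By \eqref{psi-2},
$Y(t)$ has type $(\bar Y(t),1)$. Expanding the same inequality to
second order at $\theta=0$ gives $\var(Y(t))\le\bar Y(t)$. Therefore
$2t=\bar Y(t)^2+\bar Y(t)+\var(Y(t))$ lies between $\bar Y(t)^2$ and
$(\bar Y(t)+1)^2$. \qed

\begin{thebibliography}{99}
\bibitem{AG1} A. Asselah, A. Gaudilli\`ere. From logarithmic to
subdiffusive polynomial fluctuations for internal DLA and related
growth models. \emph{Ann. Probab.} 41 (2013), 1115--1159.
\bibitem{AG2} A. Asselah, A. Gaudilli\`ere. Sublogarithmic fluctuations
for internal DLA. \emph{Ann. Probab.} 41 (2013), 1160--1179.
\bibitem{AR} A. Asselah, H. Rahmani. Fluctuations for internal DLA on
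the comb. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 52 (2016),
58--83. arXiv:1309.3444.
\bibitem{D} B. Davis. Reinforced random walk. \emph{Probab. Theory
Related Fields} 84 (1990), 203--229.
\bibitem{DF} P. Diaconis, W. Fulton. A growth model, a game, an
algebra, Lagrange inversion, and characteristic classes. \emph{Rend.
Sem. Mat. Univ. Politec. Torino} 49 (1991), 95--119.
\bibitem{DKM} P. Donnelly, T. Kurtz, P. Marjoram. Correlation and
variability in birth processes. \emph{J. Appl. Probab.} 30 (1993),
275--284.
\bibitem{HS} W. Huss, E. Sava. Internal aggregation models on comb
lattices. \emph{Electron. J. Probab.} 17 (2012), no. 30, 1--21.
\bibitem{JLS} D. Jerison, L. Levine, S. Sheffield. Logarithmic
fluctuations for internal DLA. \emph{J. Amer. Math. Soc.} 25 (2012),
271--301.
\bibitem{KSU} R. Kaiser, E. Sava-Huss, J. \"Uberbacher. Limit shape,
avalanches, and stabilisation of abelian sandpiles on comb lattices.
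arXiv:2609.21359.
\bibitem{KKS} H. Kesten, M. V. Kozlov, F. Spitzer. A limit law for
random walk in a random environment. \emph{Compositio Math.} 30 (1975),
145--168.
\bibitem{K} F. B. Knight. Random walks and a sojourn density process of
Brownian motion. \emph{Trans. Amer. Math. Soc.} 109 (1963), 56--86.
\bibitem{LBG} G. Lawler, M. Bramson, D. Griffeath. Internal diffusion
limited aggregation. \emph{Ann. Probab.} 20 (1992), 2117--2140.
\bibitem{LP} L. Levine, Y. Peres. Strong spherical asymptotics for
rotor-router aggregation and the divisible sandpile. \emph{Potential
Anal.} 30 (2009), 1--27.
\bibitem{T} B. T\'oth. Generalized Ray-Knight theory and limit theorems
for self-interacting random walks on $\Z^1$. \emph{Ann. Probab.} 24
(1996), 1324--1367.
\end{thebibliography}
\end{document}
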